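# A short deterministic proof of the Chou–Güntürk bound on analysis distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Güntürk proved that, with high probability, a sufficiently redundant Gaussian frame of $m$ vectors in $\mathbb R^k$ has analysis distortion at most $\sqrt k\,L^{-(1-\eta)m/k}$ for every alphabet size $L$. We prove the stronger bound $\sqrt k\,L^{2-m/k}$ for every frame with $m>k$. The proof uses only base-$L$ expansion and one matrix identity. In a separate section we show that, for Gaussian frames, the original bound is also attained by a causal encoder that does not know the frame.

## 1. Introduction

A *frame* is a real $m\times k$ matrix $E$ of rank $k$. A *dual* of $E$ is a $k\times m$ matrix $F$ with $FE=I$. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm.

Following [1], the *synthesis distortion* of a $k\times N$ matrix $G$ over a finite alphabet $\mathcal A\subset\mathbb R$ is
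$$
\mathcal D_{\rm s}(G,\mathcal A)=\sup_{\|x\|\le1}\ \min_{q\in\mathcal A^N}\|x-Gq\|.
$$
The *analysis distortion* of a frame $E$ with $L$ levels is
$$
\mathcal D_{\rm a}(E,L)=\inf\{\mathcal D_{\rm s}(F,\mathcal A):\ FE=I,\ |\mathcal A|=L\}.
$$
Comparing volumes gives $\mathcal D_{\rm a}(E,L)\ge L^{-m/k}$. The main theorem of [1] nearly matches this lower bound.

**Theorem A** (Chou–Güntürk [1, Theorem 1.1]). *There are absolute constants $c_1,c_2>0$ with the following property. Let $\eta\in(0,1)$, $k\ge4/\eta$ and $\frac mk\ge\frac{c_1}{\eta^2}\log\frac mk$. Let $E$ be an $m\times k$ matrix with independent standard Gaussian entries. Then, with probability at least $1-\exp(-c_2\eta^2m)$,*
$$
\mathcal D_{\rm a}(E,L)\le\sqrt k\,L^{-(1-\eta)m/k}\qquad\text{for all }L\ge2.
$$

As in [1], the hypothesis on $m/k$ is a largeness condition, understood with $\log(m/k)\ge1$. The inequality also has spurious solutions with $m/k$ below or close to $1$. These are excluded in [1] too, whose proof uses that the hypothesis implies $m/k\ge c_1/\eta^2$.

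### Previous work

Before [1], sigma-delta quantization with Sobolev duals gave polynomial and then root-exponential decay in $m/k$ for random frames [2, 3]. The proof of Theorem A in [1] combines:

- a noise-shaping quantizer and its "beta dual";
- an optimization of the base and the step size;
- a tail bound for the largest singular value of a Gaussian matrix;
- a net argument for the smallest singular value;
- a union bound over $L$.

That method is surveyed in [4]. It was applied to classical deterministic frames in [5] and to structured random matrices in [6]. For sub-Gaussian frames, [1, §4.4] obtains only weaker bounds. I know of no earlier proof of Theorem A by another method.

### What is new

**Theorem 1.** *Let $m>k\ge1$. Every $m\times k$ frame $E$ satisfies*
$$
\mathcal D_{\rm a}(E,L)\le\sqrt k\,L^{2-m/k}\qquad\text{for all }L\ge2.
$$

**Theorem 1 implies Theorem A.** Take $c_1=2$. Then $m/k\ge2/\eta$, so $2-m/k\le-(1-\eta)m/k$. A Gaussian matrix has rank $k$ almost surely. Hence the conclusion of Theorem A holds with probability $1$, and any $c_2$ will do. ∎

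Thus Gaussianity, the failure probability and the condition $k\ge4/\eta$ can all be dropped, and redundancy $2/\eta$ suffices.

Section 2 is the whole proof of Theorem 1, and it uses no outside result. The idea is to give up $k+1$ coordinates of the quantized vector by holding them at a fixed word. The corresponding columns of $F$ can then enforce $FE=I$ while contributing nothing to the reconstruction. The other columns are free to read off ordinary digits.

It is known that prescribed columns can be completed to a dual when the remaining frame vectors span; see [7]. The point here is to choose the completion so that it annihilates a word of the alphabet.

Section 3 is not needed for Theorem A. It recovers a feature of the construction in [1] that goes beyond the statement of that theorem: the encoder need not depend on $E$.

## 2. Proof of Theorem 1

We use the alphabet $\mathcal A_L=\{-L+1,-L+3,\dots,L-1\}$, which has $L$ elements.

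**Step 1: digits.** Given $u_0\in[-1,1]$, define for $j=1,2,\dots$
$$
d_j=\text{a nearest point of }\mathcal A_L\text{ to }Lu_{j-1},\qquad u_j=Lu_{j-1}-d_j. \tag{1}
$$
Every point of $[-L,L]$ is within distance $1$ of $\mathcal A_L$, so $|u_j|\le1$ by induction. Therefore
$$
\Big|u_0-\sum_{j=1}^nd_jL^{-j}\Big|=L^{-n}|u_n|\le L^{-n}. \tag{2}
$$

Put $N=m-k-1$ and $n=\lfloor N/k\rfloor$. Then $n\ge(N-k+1)/k=m/k-2$. Choose $k$ disjoint blocks of $n$ positions in $\{1,\dots,N\}$. Let $G$ be the $k\times N$ matrix whose $i$th row equals $(L^{-1},\dots,L^{-n})$ on the $i$th block and is zero elsewhere.

If $\|x\|\le1$, write the first $n$ digits of $x_i$ in the $i$th block and fill any unused positions arbitrarily. By (2), this gives $q\in\mathcal A_L^N$ with
$$
\|x-Gq\|\le\sqrt k\,L^{-n}\le\sqrt k\,L^{2-m/k}. \tag{3}
$$

**Step 2: completing $G$ to a dual.** Reordering the rows of $E$ does not change $\mathcal D_{\rm a}(E,L)$. So we may write $E=\binom{E_0}{E_1}$, where $E_0$ has $k+1$ rows and rank $k$.

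The set $\mathcal A_L^{k+1}$ spans $\mathbb R^{k+1}$, since its differences include a nonzero multiple of each coordinate vector. Hence some word $a\in\mathcal A_L^{k+1}$ lies outside the range of $E_0$, and the square matrix $[\,E_0\mid a\,]$ is invertible. Let $B$ consist of the first $k$ rows of its inverse, so that
$$
BE_0=I,\qquad Ba=0.
$$
Define
$$
F=\big[\,(I-GE_1)B\ \big|\ G\,\big]. \tag{4}
$$
Then
$$
FE=(I-GE_1)+GE_1=I,\qquad F\binom aq=Gq\quad\text{for every }q\in\mathbb R^N. \tag{5}
$$
So $F$ is a dual of $E$. By (3) and (5), $\mathcal D_{\rm s}(F,\mathcal A_L)\le\sqrt k\,L^{2-m/k}$. ∎

The proof is constructive. Given measurements $y=Ex$, the encoder applies $B$ to the first $k+1$ of them to obtain $x$. It then outputs the word $a$ followed by the digits of $x$.

**Remark.** Step 2 works for every $k\times N$ matrix $G$ and every alphabet with at least two letters. Let $S(N,L)$ be the infimum of $\mathcal D_{\rm s}(G,\mathcal A)$ over all $k\times N$ matrices $G$ and all alphabets of size $L$. Then every frame with $m>k$ satisfies
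$$
S(m,L)\le\mathcal D_{\rm a}(E,L)\le S(m-k-1,L).
$$
In other words, requiring the decoder to be dual to a given frame costs at most $k+1$ symbols. This explains why no randomness is needed.

## 3. Supplement: an encoder that does not know the frame

The encoder above uses $E$, as the definition of $\mathcal D_{\rm a}$ permits. The encoder of [1] does not use $E$. It is also causal, meaning that its $j$th output depends only on the first $j$ measurements, and it works on blocks in parallel. Formula (4) gives these properties as well, if we expand some of the measurements instead of the coordinates of $x$.

**Theorem 2.** *Let $\eta\in(0,1)$, $k\ge4/\eta$ and $m/k\ge100/\eta^2$. Put $\delta=2\sqrt m$. There are explicit causal maps $Q_L:\mathbb R^m\to(\delta\mathcal A_L)^m$, depending only on $m,k,\eta,L$ and using $O(m)$ arithmetic and rounding operations, with the following property.*

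*If $E$ is an $m\times k$ standard Gaussian matrix, then with probability at least $1-e^{-\eta^2m/50}$ there is, for every $L\ge2$, a dual $F_L$ of $E$ such that*
$$
\sup_{\|x\|\le1}\|x-F_LQ_L(Ex)\|\le\sqrt k\,L^{-(1-\eta)m/k}.
$$

We need one estimate for the pseudoinverse $\Omega^\dagger=(\Omega^{\mathsf T}\Omega)^{-1}\Omega^{\mathsf T}$ of a Gaussian matrix. Estimates of this kind are well known [8]. We include a proof, which uses the random test vector idea of Sankar, Spielman and Teng [9].

**Lemma 3.** *Let $s\ge1$ be an integer, let $l=k+2s$, and let $\Omega$ be an $l\times k$ standard Gaussian matrix. Then*
$$
\mathbb E\|\Omega^\dagger\|^{2s}\le(e\sqrt l/s)^{2s}.
$$

*Proof.* Let $\chi_d$ denote the length of a standard Gaussian vector in $\mathbb R^d$. Put $M=1\cdot3\cdots(2s-1)$, so that $M\ge s!\ge(s/e)^s$. The formula $\mathbb E\chi_d^p=2^{p/2}\,\Gamma(\frac{d+p}2)/\Gamma(\frac d2)$, valid for $p>-d$, gives
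$$
\mathbb E\chi_1^{2s}=M,\qquad \mathbb E\chi_{2s+1}^{-2s}=1/M,\qquad \mathbb E\chi_k^{2s}=k(k+2)\cdots(k+2s-2)\le l^s.
$$

The first row of $\Omega^\dagger$ lies in the column space of $\Omega$. It is orthogonal to columns $2,\dots,k$ and has inner product $1$ with column $1$. Its length is therefore the reciprocal of the distance from column $1$ to the span of the other columns. That distance is distributed as $\chi_{l-k+1}=\chi_{2s+1}$. By rotation invariance, $\|v^{\mathsf T}\Omega^\dagger\|$ is distributed as $1/\chi_{2s+1}$ for every fixed unit vector $v$.

Let $g$ be a standard Gaussian vector in $\mathbb R^k$, independent of $\Omega$. If $w$ is a top left singular vector of $\Omega^\dagger$, then $\|g^{\mathsf T}\Omega^\dagger\|\ge|\langle g,w\rangle|\,\|\Omega^\dagger\|$. Conditioning on $\Omega$ for the first inequality below, and on $g$ for the equality, we get
$$
M\,\mathbb E\|\Omega^\dagger\|^{2s}\le\mathbb E\|g^{\mathsf T}\Omega^\dagger\|^{2s}=\mathbb E\chi_k^{2s}\;\mathbb E\chi_{2s+1}^{-2s}\le l^s/M.
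$$
The lemma follows from $M\ge(s/e)^s$. ∎

*Proof of Theorem 2.* Set
$$
t=\frac{\eta m}k,\qquad s=\Big\lfloor\frac{\eta k}4\Big\rfloor,\qquad l=k+2s,\qquad N=m-k-1,\qquad n=\Big\lfloor\frac Nl\Big\rfloor.
$$
The hypotheses give $t\ge100/\eta$, $s\ge\max(1,\eta k/8)$ and $k+1\le l\le(1+\eta/2)k$. Hence
$$
\frac ls\le\frac{10}\eta,\qquad n\ge\frac ml-2\ge\frac mk-\frac t2-2\ge1. \tag{6}
$$

*The encoder.* Among the last $N$ positions, fix $l$ disjoint blocks of $n$ consecutive positions. In each block, $Q_L$ reads the first measurement $z$, runs (1) from $u_0=z/\delta$, and outputs $\delta d_1,\dots,\delta d_n$. The recursion makes sense for every real $u_0$, and we break ties upward. In all other positions $Q_L$ outputs $\delta(L-1)$. Thus its output has the form $\binom aq$, where $a=\delta(L-1)\mathbf 1\in\mathbb R^{k+1}$.

*The dual.* Let $\Omega$ consist of the $l$ rows of $E$ at the first positions of the blocks, and let $E_0$ consist of the first $k+1$ rows of $E$. Almost surely $\Omega$ has rank $k$. Also $[\,E_0\mid\mathbf 1\,]$ is almost surely invertible, because its determinant is a nonzero polynomial in the entries of $E_0$.

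Let $W$ be the $l\times N$ matrix whose $i$th row equals $(L^{-1},\dots,L^{-n})$ on the $i$th block and is zero elsewhere. Define $F_L$ by (4), using the word $a$ above and $G=\Omega^\dagger W$. By (5), $F_L$ is a dual of $E$ and
$$
x-F_LQ_L(Ex)=\Omega^\dagger(\Omega x-Wq). \tag{7}
$$

*The good event.* Consider the following event, which does not depend on $L$:
$$
\text{every row of }\Omega\text{ has length at most }\delta,\qquad\text{and}\qquad\|\Omega^\dagger\|\le2^{t/4}e\sqrt l/s. \tag{8}
$$
Since $\mathbb E\exp(\chi_k^2/4)=2^{k/2}$, Markov's inequality shows that the first condition fails with probability at most
$$
l\,2^{k/2}e^{-m}\le e^{2k-m}\le e^{-m/2}.
$$
By Lemma 3 and Markov's inequality, the second fails with probability at most $2^{-st/2}\le2^{-\eta^2m/16}$. As $\eta^2m\ge100$, the total failure probability is at most $2e^{-\eta^2m/25}\le e^{-\eta^2m/50}$.

*The error.* Assume (8) and let $\|x\|\le1$. Every entry of $\Omega x$ lies in $[-\delta,\delta]$, so (2) gives $\|\Omega x-Wq\|\le\sqrt l\,\delta L^{-n}$. By (6), (7) and (8),
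$$
\|x-F_LQ_L(Ex)\|\le\frac{20e\sqrt m}{\eta}\,2^{t/4}L^{-n}.
$$
Since $1/\eta\le t/100$ and $t\ge100$,
$$
\frac{20e\sqrt m}\eta=20e\sqrt k\;t^{1/2}\eta^{-3/2}\le\sqrt k\,t^2\le\sqrt k\,2^{t/5}.
$$
Using $L\ge2$ and (6), the error is at most
$$
\sqrt k\,L^{\,t/5+t/4+t/2+2-m/k}\le\sqrt k\,L^{\,t-m/k}=\sqrt k\,L^{-(1-\eta)m/k}.\qquad∎
$$

Like Theorem A, both theorems concern exact measurements and exact arithmetic. We make no claim about robustness to circuit imperfections, which is a separate reason to use beta encoders.
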